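\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

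\title{Inverse scattering for Miura potentials and ZS-AKNS systems\\ without integrability: a localization principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frayer, Hryniv, Mykytyuk and Perry proved that the scattering map $u\mapsto r$ of the defocusing ZS-AKNS system is a bianalytic map on $L^1\cap L^2$. We show that the correspondence is local in the spectral variable. For every $u\in L^1+L^2$ and every $s_0\in\R\cup\{\infty\}$, the Fourier transform $\wh u$ belongs to the Wiener algebra near $s_0$ if and only if $r$ does and $|r(s_0)|<1$. We deduce that the scattering map is a homeomorphism on an explicit linear space that strictly contains $L^1\cap L^2$ and is invariant under the NLS and mKdV flows. It is bianalytic on an NLS-invariant Banach space that also strictly contains $L^1\cap L^2$. Injectivity is lost if the local condition is waived at one finite point, and the condition cannot be weakened to continuity of $\wh u$. The results apply to Schr\"odinger operators with Miura potentials $u'+u^2$.
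\end{abstract}

\section{Introduction}

A Schr\"odinger operator $-d^2/dx^2+q$ on the line has a \emph{Miura potential} if $q=u'+u^2$ for a real $u\in L^2_{\rm loc}(\R)$, called a \emph{Riccati representative} of $q$. Scattering for such operators is a special case of scattering for the ZS-AKNS system
\begin{equation}\label{eq.ZS}
\psi'=(iz\sigma+\rQ)\psi,\qquad
\sigma=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\rQ=\rQ_u=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},
\end{equation}
in which $u$ may be complex. In this paper we solve the inverse scattering problem on explicit linear spaces of functions $u$ that need not be integrable.

Let $u\in L^1(\R)+L^2(\R)$. For $z$ in the upper half-plane $\C^+$, the system \eqref{eq.ZS} has unique solutions $\psi^\pm$ with
\begin{equation}\label{eq.jost}
\lim_{x\to+\infty}e^{-izx/2}\psi^+(x,z)=\binom10,\qquad
\lim_{x\to-\infty}e^{izx/2}\psi^-(x,z)=\binom01 .
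\end{equation}
They have boundary values at almost every real $s$ (see \S\ref{ss.solutions}), and the right \emph{reflection coefficient} $r=r_u$ is defined by
\begin{equation}\label{eq.r}
\frac{\psi^-}{a}=\psi^\#+r\,\psi^+,\qquad
a:=\det(\psi^+,\psi^-),\qquad
\psi^\#:=\bigl(\overline{\psi_2^+},\overline{\psi_1^+}\bigr)^{T}.
\end{equation}
We write $\wh F(s)=\int e^{-isx}F(x)\,dx$ and study the maps
\[
\cS:u\mapsto r,\qquad \cT:u\mapsto F,\quad\text{where }\wh F=r .
\]
The left reflection coefficient of $u$ is the right one of $-\overline{u(-x)}$, so it needs no separate treatment.

Put $X:=L^1(\R)\cap L^2(\R)$ and $X_1:=\{F\in X:\|\wh F\|_\infty<1\}$. Our starting point is the main theorem of Frayer, Hryniv, Mykytyuk and Perry.

\begin{theoremA}[{\cite[Theorem 1.1]{FHMP}}]
The map $\cT$ is a real-analytic bijection of $X$ onto $X_1$. Its inverse is real-analytic and equals $I+\Phi$ with a continuous map $\Phi:X_1\to L^1(\R)\cap C(\R)$.
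\end{theoremA}

It is asked in \cite{FHMP} how far the hypotheses of such theorems can be relaxed without losing bijectivity, and it is noted there that the mKdV flow does not preserve $X$. Our first result splits the condition $u\in L^1$ into local conditions on $\wh u$, each of which can be read from $r$ separately.

Let $W:=\{\wh F:F\in L^1(\R)\}$ be the Wiener algebra, and let $W_1:=\{\phi\in W:\|\phi\|_\infty<1\}$. For a measurable function $\phi$, let $\Sigma(\phi)$ be the set of points of the circle $\dot\R:=\R\cup\{\infty\}$ that have no neighbourhood on which $\phi$ agrees a.e.\ with an element of $W$. Define $\Sigma_1(\phi)$ in the same way with $W_1$ in place of $W$. Thus $\Sigma_1(\phi)$ consists of $\Sigma(\phi)$ and those remaining points at which $|\phi|\ge1$.

\begin{theorem}\label{thm.local}
For every $u\in L^1(\R)+L^2(\R)$ we have $\Sigma_1(r_u)=\Sigma(\wh u)$.
\end{theorem}

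No regularity of $\wh u$ or $r$ is required away from the point under consideration, and $\|r\|_\infty$ may equal $1$. The bijection in Theorem~A is the case in which $u\in L^2$ and both sets are empty.

Next, let $J_k:=[k-1,k+1]$ for $k\in\mathbb Z$, and let $W(J)$ be the algebra of restrictions of $W$ to $J$, with the quotient norm. Set
\begin{align*}
Y&:=\{u\in L^2(\R):\ \wh u\in W(J_k)\text{ for all }k\},\\
Y_1&:=\{F\in Y:\ |\wh F|<1\text{ on }\R,\ \log(1-|\wh F|^2)\in L^1(\R)\},\\
Z&:=\{u\in Y:\ \|\wh u\|_{W(J_k)}\to0\text{ as }|k|\to\infty\},\\
Z_1&:=\{F\in Z:\ \|\wh F\|_\infty<1\}.
\end{align*}
Here $Y$ is a Fr\'echet space with the seminorms $\|u\|_2$ and $\|\wh u\|_{W(J_k)}$. Convergence in $Y_1$ means convergence in $Y$ together with convergence of $\log(1-|\wh F|^2)$ in $L^1$. The space $Z$ is a Banach space with the norm $\|u\|_2+\sup_k\|\wh u\|_{W(J_k)}$. We have $X\subset Z\subset Y$, and $Z$ is contained in no $L^p$ with $p<2$.

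\begin{theorem}\label{thm.bij}
\begin{itemize}
\item[\rm(i)] $\cT$ is a homeomorphism of $Y$ onto $Y_1$. No potential in $(L^1+L^2)\setminus Y$ is mapped into $Y_1$.
\item[\rm(ii)] $\cT$ is a real-analytic bijection of $Z$ onto $Z_1$ with real-analytic inverse.
\item[\rm(iii)] $\cT^{-1}=I+\Phi$, where $\Phi$ is continuous from $Y_1$ to $Y\cap C_0(\R)$ and from $Z_1$ to $Z\cap C_0(\R)$. In fact, for every $u\in L^2(\R)$,
\[
u-\cT u\in C_0(\R),\qquad \|u-\cT u\|_\infty\le3\,\|u\|_2\,\|\cT u\|_2\le 3\,\|u\|_2^2 .
\]
\end{itemize}
\end{theorem}

The condition defining $Y$ is $\Sigma(\wh u)\subset\{\infty\}$. One might hope to allow a larger exceptional set. One might also hope to replace $W$ by the continuous or the bounded functions; the latter choice gives the flow-invariant set of data $\{F\in L^2:\|\wh F\|_\infty<1\}$ singled out in \cite{FHMP}. Neither extension is possible. Let $\cR$ be the set of measurable functions $r$ with $|r|<1$ a.e.\ and $\log(1-|r|^2)\in L^1(\R)$.

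\begin{theorem}\label{thm.sharp}
\begin{itemize}
\item[\rm(i)] For every closed $\Delta\subset\dot\R$, the map $\cS$ takes $\{u\in L^2:\Sigma(\wh u)\subset\Delta\}$ onto $\{r\in\cR:\Sigma_1(r)\subset\Delta\}$. It is injective there if and only if $\Delta\subset\{\infty\}$.
\item[\rm(ii)] Let $1<p\le2$. For all $u$ in a dense $G_\delta$ subset of the Banach space $V_p:=\{u\in L^p\cap L^2:\wh u\in C_0(\R)\}$, one has $\|r_u\|_{L^\infty(J)}=1$ on every interval $J$.
\end{itemize}
\end{theorem}

We record the consequences for Miura potentials and for the flows. The subscript $\R$ denotes the real-valued elements of a space.

\begin{corollary}\label{cor.miura}
The map $\cT$ restricts to a homeomorphism of $Y_\R$ onto $(Y_1)_\R$ and to a real-analytic bijection of $Z_\R$ onto $(Z_1)_\R$ with real-analytic inverse. Each $u\in Y_\R$ is the only Riccati representative of $q=u'+u^2$, and $r_u(2k)$ is the reflection coefficient of $-d^2/dx^2+q$ at momentum $k$.
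\end{corollary}

\begin{corollary}\label{cor.flow}
Let $u(t)$ be the solution of $iu_t+u_{xx}=2|u|^2u$ or of $u_t+u_{xxx}=6|u|^2u_x$ with $u(0)\in L^2(\R)$. Then the set $\Sigma(\wh{u(t)})\cap\R$ does not depend on $t$. In particular, both flows preserve $Y$. The NLS flow acts on $Z$ by real-analytic diffeomorphisms.
\end{corollary}

\begin{remark}
We assert analyticity on $Z$ only; the set $Y_1$ is not open in $Y$. Theorem~\ref{thm.sharp} shows that our results are sharp in the two directions described there. We do not claim that $Y$ is maximal among all linear spaces on which $\cS$ is injective.
\end{remark}

The main step is the passage from $r$ to $u$ in Theorem~\ref{thm.local}. Near the given point we choose an integrable potential $v$ with $r_v=r_u$; at finite points Theorem~A provides it. The quotient $\rE(x,z)$ of the scattering solutions for $u$ and $v$ continues analytically through the real axis. Subharmonicity shows that $\rE$ stays bounded in $x$ and that its off-diagonal part stays square integrable in $x$. The differential equation for $\rE$ then expresses $\wh u$ locally as a contour integral of Fourier transforms of integrable functions (Proposition~\ref{prop.rep}). The same formula gives the continuity properties of $\cT^{-1}$. Dividing by the solution of a local model problem is a familiar device in Riemann--Hilbert analysis; see, e.g., \cite{DZ}. In the direct problem we use a transformation of Harris--Lutz type \cite{HL}.

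Theorem~A is a relative of Baxter's theorem on orthogonal polynomials \cite{Baxter} and of its version for Krein systems \cite{Denisov}. Scattering data of $L^1$ potentials were characterized by Demontis and van der Mee \cite{DM}. Bijections between weighted Sobolev spaces are due to Zhou \cite{Zhou} and to Hryniv, Mykytyuk and Perry \cite{HMPs}. The latter authors also treated Miura potentials with two Riccati representatives, each integrable on a half-line \cite{HMP}. For recent $SU(2)$ and quantitative versions of Baxter's theorem see \cite{Mna,AMO}. All these results concern absolutely integrable or summable coefficients. Local conditions on the Fourier transform of a potential were used by Killip \cite{Killip} to obtain absolutely continuous spectrum on an interval.

The $L^2$ theory on a half-line is due to Sylvester and Winebrenner \cite{SW} and Denisov \cite{Denisov}; see also Bessonov and Gubkin \cite{BG}. On the whole line the scattering map is not injective \cite{VY,TT,BD}. In the discrete case, Tao and Thiele \cite{TT} proved surjectivity, and uniqueness when $\|r\|_\infty<1$. For \eqref{eq.ZS}, continuity of $\cS:L^2\to\cR$ comes from \cite{BG}, and Chen \cite[\S2]{Chen} proves properness, surjectivity and uniqueness when $\|r\|_\infty<1$. Lemma~\ref{lem.M} and Proposition~\ref{prop.L2} below belong to this known theory. We include short proofs because we need some of these facts in $L^1+L^2$. We know of no earlier local equivalence of the kind in Theorem~\ref{thm.local}.

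The following examples illustrate the spaces involved.

\begin{example}
Let $u(x)=|x|^{-\mu}\sin|x|^\nu$ with $\frac12<\mu\le1<\nu$. Repeated integration by parts shows that $\wh u$ is smooth, so $u\in Y\setminus L^1$. In \cite[Example~1.4]{FHMP} such functions are covered for $\mu>1$.
\end{example}

\begin{example}
Let $u=\rho(x)\sin x^2$ with $\rho\in H^3(\R)$, and let $\eta$ be a Schwartz function with $\wh\eta=1$ on $J_0$. Two integrations by parts give
\[
\bigl|(e^{ikx}\eta)*(e^{\pm ix^2}\rho)\bigr|(x)\le \frac{m(x)}{1+(k\mp2x)^2}
\]
with $m\in C_0(\R)$ independent of $k$. Hence $u\in Z$. If $\rho=(1+x^2)^{-1/4}/\log(2+x^2)$, then $u$ lies in no $L^p$ with $p<2$.
\end{example}

\begin{example}\label{ex.delta}
The Riccati representatives of $q=\delta$ (cf.\ \cite[Example~1.7]{FHMP}) are
\[
u(x)=\frac{\tau}{1+\tau x}\quad(x>0),\qquad u(x)=\frac{\tau-1}{1+(\tau-1)x}\quad(x<0),\qquad 0\le\tau\le1 .
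\]
With $t=1/(iz)$, one checks that $\psi^+=e^{izx/2}(1-tu,\,tu)^T$ for $x>0$ and $\psi^-=e^{-izx/2}(-tu,\,1+tu)^T$ for $x<0$. Evaluation at $x=0$ gives $a=1-t$ and $r(s)=1/(is-1)$ for every $\tau$. Here $\Sigma_1(r)=\{0\}$.
\end{example}

Section~\ref{sec.pre} fixes notation and collects elementary tools. Section~\ref{sec.direct} treats the direct problem. Section~\ref{sec.inverse} treats the inverse problem and ends with the proofs of the results stated above. The facts about Wiener algebras that we use are in the appendix.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}

We write $z=s+iy$. The Pauli matrices are $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=2\sigma$. The space $C_0(\R)$ consists of the continuous functions that vanish at infinity, $H^n(\R)$ is the Sobolev space, and $H^2_+$ is the Hardy space of $\C^+$. For standard facts on Hardy spaces and outer functions see \cite{Garnett}. We norm $W$ by $\|\wh F\|_W=\|F\|_1$ and denote its unital extension by $1\dotplus W$; the algebras $\wh Z$ and $1\dotplus\wh Z$ are defined similarly. The Fourier transform of a function of $(x,z)$ is taken in $x$.

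Fix an even $\chi\in C_0^\infty(-4,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,3]$. Put $\chi_k:=\chi(\cdot-k)$ and $U_k:=(k-3,k+3)$. For an open set $U\subset\R$, let $\Omega_U:=\C\setminus(\R\setminus U)$, with the point $\infty$ added if $\R\setminus U$ is bounded.

If $H\ge0$ is harmonic in $\C^+$, its Poisson representation shows that $yH(s+iy)$ is nondecreasing in $y$ and that, for $c\in\R$,
\begin{align}
H(s+iy)&\le C(y+y^{-1})H(c+i), &&|s-c|\le1,\label{eq.H1}\\
\int_{c-1}^{c+1}H(s+iy)\,ds&\le CH(c+i), &&0<y\le2 .\label{eq.H2}
\end{align}

\subsection{Cauchy kernels}\label{ss.window}

A \emph{window} is a pair $(J,D)$ of one of the following two kinds, each with its own kernel:
\begin{align*}
&J\text{ a compact interval}, && D=\{z:\dist(z,J)\le\varepsilon\}, && K(s,z)=\frac1{2\pi i\,(z-s)};\\
&J=\{s\in\R:|s|\ge2R\}, && D=\{|z|\ge R\}\cup\{\infty\}, && K(s,z)=\frac1{2\pi i}\Bigl(\frac1z+\frac1{s-z}\Bigr).
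\end{align*}
Let $\gamma$ be the curve $\partial D$, oriented counterclockwise. If $\phi$ is analytic near $D$ and $s\in J$, then
\begin{equation}\label{eq.cauchy}
\int_\gamma K(s,z)\phi(z)\,dz=\phi(s),\qquad \int_\gamma(s-z)K(s,z)\phi(z)\,dz=0 .
\end{equation}
For a window at infinity, the second identity requires $\phi(\infty)=0$.

For $z\in\gamma$, the function $1/(z-s)$ on $J$ extends to an element of $H^1(\R)\subset W$. Therefore multiplication by $K(\cdot,z)$ is bounded on $W(J)$ and on $L^2(J)$, uniformly in $z\in\gamma$. The bounds depend only on $|J|$ and $\varepsilon$, or on $R$.

\subsection{Systems with integrable coefficients}

Let $\rB$ be any integrable $2\times2$ matrix function. For $\im\lambda\ge0$, the usual Volterra equations give solutions $\xi^\pm$ of
\[
\xi'=(i\lambda\sigma+\rB)\xi
\]
with the asymptotics \eqref{eq.jost}, and these depend continuously on $(\lambda,\rB)$. For real $\lambda$ there are matrix solutions $\Xi_\pm=e^{i\lambda x\sigma}+o(1)$ as $x\to\pm\infty$, and $\rA[\rB]:=\Xi_-^{-1}\Xi_+$ is given by
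\begin{equation}\label{eq.series}
\rA[\rB](\lambda)=\rI+\sum_{n\ge1}(-1)^n\int_{x_1<\dots<x_n}\mathrm G(x_1)\cdots\mathrm G(x_n)\,dx,\qquad
\mathrm G(x)=e^{-i\lambda x\sigma}\rB(x)e^{i\lambda x\sigma}.
\end{equation}
The following is a variant of \cite[Lemma~3.1]{FHMP}.

\begin{lemma}\label{lem.volterra}
The entries of $\rA[\rB]$ belong to $1\dotplus W$, and the off-diagonal ones belong to $W$. As functions of $\rB\in L^1$ they are holomorphic, and Lipschitz on bounded sets. If $\rB$ is off-diagonal, then $\|\rA[\rB]-\rI\|_2\le Ce^{C\|\rB\|_1}\|\rB\|_2$.
\end{lemma}

\begin{proof}
An entry of the $n$th integrand is a sum of $2^{n-1}$ products of entries of $\rB$, each multiplied by $e^{-i\lambda\ell(x)}$ with a linear form $\ell$. The integral of such a term is a constant if $\ell=0$ and belongs to $W$ otherwise. Its norm is at most $\|\rB\|_1^n/n!$. In an off-diagonal entry the coefficients of $\ell$ add up to $\pm1$, so $\ell\ne0$. If $\rB$ is off-diagonal, then $\ell=\pm(x_1-x_2+\cdots)$. The last bound then follows from Plancherel's theorem in $x_1$ and Minkowski's inequality in the other variables.
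\end{proof}

\section{Direct Scattering}\label{sec.direct}

\subsection{Scattering solutions}\label{ss.solutions}

Let $u\in L^1+L^2$ and $z\in\C^+$. By Weyl's theory for Dirac systems \cite{Weidmann}, \eqref{eq.ZS} has, up to a factor, exactly one solution that is square integrable at $+\infty$. For this solution the ratio $f(x,z)=\psi_2/\psi_1$ is analytic in $z$, and $|f|<1$. The same holds for the ratio $g=\psi_1/\psi_2$ of the solution that is square integrable at $-\infty$. They satisfy
\begin{equation}\label{eq.riccati}
f'=-izf+\bar u-uf^2,\qquad g'=izg+u-\bar ug^2 .
\end{equation}
Every solution of \eqref{eq.ZS} obeys $(|\psi_1|^2-|\psi_2|^2)'=-y|\psi|^2$. Hence $f$ and $g$ are the only solutions of \eqref{eq.riccati} on $\R$ with values in the closed unit disc. Integrating \eqref{eq.riccati}, we get
\begin{equation}\label{eq.f}
f(x,z)=-\int_x^\infty e^{iz(t-x)}(\bar u-uf^2)\,dt,\qquad |f|,\,|g|\le2\,e^{-y|\cdot|}*|u|\in L^2\cap C_0(\R).
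\end{equation}
We may therefore set
\[
\alpha(x,z):=\exp\Bigl(-\int_x^\infty uf\,dt\Bigr),\qquad \beta(x,z):=\exp\Bigl(\int_{-\infty}^x\bar ug\,dt\Bigr).
\]
The solutions \eqref{eq.jost} and their Wronskian are
\[
\psi^+=e^{izx/2}\alpha\binom1f,\qquad \psi^-=e^{-izx/2}\beta\binom g1,\qquad
a(z)=\alpha\beta(1-fg)=\alpha(-\infty,z)=\beta(+\infty,z).
\]
By \eqref{eq.f}, the functions $f$, $g$, $\log\alpha$ and $\log\beta$ tend to zero as $y\to\infty$, uniformly in $x$ and $s$. Fix $y_0=y_0(u)\ge1$ such that all four have modulus at most $\frac12$ for $y\ge y_0$. If $u\in L^2$, then $|f|,|g|\le2y^{-1/2}\|u\|_2$ and $|\log\alpha|,|\log\beta|\le4y^{-1}\|u\|_2^2$, so $y_0$ can be chosen to depend only on an upper bound for $\|u\|_2$.

Equation \eqref{eq.riccati} gives $(\log(1-|f|^2))'=-2y|f|^2/(1-|f|^2)-2\re(uf)$, and hence
\begin{equation}\label{eq.energy}
\log\bigl(|\alpha|^2(1-|f|^2)\bigr)=2y\int_x^\infty\frac{|f|^2}{1-|f|^2}\,dt\ \ge\ 0 .
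\end{equation}
The analogous identity holds for $\beta$ and $g$. Thus $|\alpha|,|\beta|,|a|\ge1$ and
\begin{equation}\label{eq.fL2}
\|f(\cdot,z)\|_2^2,\ \|g(\cdot,z)\|_2^2\ \le\ y^{-1}\log|a(z)| .
\end{equation}
Since $f$, $g$, $1/\alpha$ and $1/\beta$ are bounded and analytic, $\psi^\pm(0,\cdot)$ have boundary values at almost every $s$. For those $s$, the limits $\psi^\pm(x,s)$ exist for all $x$ and solve \eqref{eq.ZS}.

\begin{lemma}\label{lem.outer}
The functions $\alpha(x,\cdot)$, $\beta(x,\cdot)$ and $a$ are outer, and $|\alpha|^2(1-|f|^2)=|\beta|^2(1-|g|^2)=1$ a.e.\ on $\R$.
\end{lemma}

\begin{proof}
The function $2\log|\alpha(x,\cdot)|$ is the Poisson integral of a measure $\mu_x\ge0$. The singular part $\mu^{\rm s}$ of $\mu_x$ does not depend on $x$, because $|\log\alpha(x,z)-\log\alpha(x',z)|\le|\int_x^{x'}|u|\,dt|$ on $\C^+$. The boundary value of \eqref{eq.energy} is $\rho(s):=\log(|\psi_1^+|^2-|\psi_2^+|^2)\ge0$, which does not depend on $x$ either. Now $\mu^{\rm s}+\rho\,ds\le\mu_x$, and $\log|\alpha(x,i)|\to0$ as $x\to+\infty$. Hence $\mu^{\rm s}=0$ and $\rho=0$. The same argument applies to $\beta$. Finally, $1-fg$ has positive real part and is therefore outer.
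\end{proof}

By the lemma, $\det(\psi^+,\psi^\#)=1$. So \eqref{eq.r} does define $r$, and a.e.\ on $\R$ we have
\begin{equation}\label{eq.rformula}
r\,e^{isx}=\frac{\bar\alpha\beta}{a}\,(g-\bar f),\qquad 1-|r|^2=|a|^{-2}.
\end{equation}
For $u\in L^1$ this is the coefficient $r_+$ of \cite{FHMP}. The definitions also show that the potentials $e^{icx}u(x)$, $\lambda u(\lambda x)$ and $\bar u$, where $c\in\R$ and $\lambda>0$, have the reflection coefficients
\begin{equation}\label{eq.sym}
r(s-c),\qquad r(s/\lambda),\qquad \overline{r(-s)} .
\end{equation}
For $z\in\C^+$ define
\[
\rM(x,z)=\rM_u(x,z):=(\psi^+,\psi^-/a)\,e^{-izx\sigma}=\begin{pmatrix}\alpha&\beta g/a\\ \alpha f&\beta/a\end{pmatrix},\qquad\det\rM=1 .
\]

\begin{lemma}\label{lem.M}
There is a constant $C$, depending only on $y_0(u)$, such that for all $x$ and all $z\in\C^+$,
\[
|\alpha/a|^2+|\beta/a|^2+\log|a|\le C(1+y^{-1}).
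\]
The functions $\alpha/((z+i)a)$ and $\beta/((z+i)a)$ have norm at most $C$ in $H^2_+$.
\end{lemma}

\begin{proof}
By the analogue of \eqref{eq.energy} for $\beta$,
\[
\Bigl|\frac\alpha a\Bigr|^2=\frac1{|\beta|^2|1-fg|^2}\le\frac{1-|fg|^2}{|1-fg|^2}=\re\frac{1+fg}{1-fg}=:H ,
\]
and likewise $|\beta/a|^2\le H$. The nonnegative harmonic functions $H$ and $\log|a|$ are at most $2$ for $y\ge y_0$, and hence at most $2y_0/y$ for $y\le y_0$. The last assertion follows from the description of Hardy spaces by harmonic majorants.
\end{proof}

\subsection{Square integrable potentials}

We give $\cR$ the metric $\|r-\wt r\|_2+\|\log(1-|r|^2)-\log(1-|\wt r|^2)\|_1$.

\begin{proposition}[cf.\ \cite{BG,Chen}]\label{prop.L2}
\begin{itemize}
\item[\rm(a)] If $u\in L^2$, then $r_u\in\cR$ and
\begin{equation}\label{eq.sum}
\int_x^\infty|u|^2\,dt=\frac1\pi\int\log|\alpha(x,s)|\,ds,\qquad \|u\|_2^2=-\frac1{2\pi}\int\log(1-|r|^2)\,ds .
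\end{equation}
\item[\rm(b)] If $u_n\to u$ in $L^2$, then $\rM_n\to\rM$ pointwise on $\R\times\C^+$, $a_n\to a$ locally in measure on $\R$, and $r_n\to r$ in $\cR$.
\item[\rm(c)] If $u_n\in L^2$ and $r_n\to r$ in $\cR$, then a subsequence of $(u_n)$ converges in $L^2$ to some $u$ with $r_u=r$. The map $\cS:L^2\to\cR$ is onto.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq.f}, $yf(\cdot,iy)\to-\bar u$ in $L^2$ as $y\to\infty$. Hence
\begin{equation}\label{eq.alphainf}
y\log\alpha(x,iy)\to\int_x^\infty|u|^2\,dt,\qquad-\infty\le x<\infty .
\end{equation}
Since $\alpha$ and $a$ are outer, Poisson's formula gives \eqref{eq.sum}.

(b) Suppose first that $u_n\to u$ only weakly. By \eqref{eq.riccati}, the functions $f_n(\cdot,z)$ are equicontinuous. Each of their locally uniform limit points solves the equation for $f$ and takes values in the closed disc. So $f_n\to f$, and likewise $g_n\to g$, locally uniformly in $x$. By \eqref{eq.f}, they also converge weakly in $L^2(dx)$.

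If $u_n\to u$ strongly, it follows that $\alpha_n\to\alpha$, $\beta_n\to\beta$ and $\rM_n\to\rM$. For fixed $x$, the boundary values of $(f_n,1/\alpha_n)$ then converge weak-$*$ to those of $(f,1/\alpha)$. All of these are unit vectors by Lemma~\ref{lem.outer}, so they converge in $L^2_{\rm loc}(ds)$. The same holds for $(g_n,1/\beta_n)$. Thus $a_n\to a$ and $r_n\to r$ locally in measure. Convergence in $\cR$ follows from \eqref{eq.sum}, Scheff\'e's lemma and the inequality $|r_n|^2\le-\log(1-|r_n|^2)$.

(c) By \eqref{eq.sum}, we may assume that $u_n\to u$ weakly and that $\alpha_n(0,\cdot)$ and $\beta_n(0,\cdot)$ converge locally uniformly in $\C^+$. The first part of the proof of (b) shows that $\alpha_n(x,z)/\alpha_n(0,z)\to\alpha(x,z)/\alpha(0,z)$, and similarly for $\beta$. Hence
\[
\alpha_n\to\alpha_\infty\alpha,\qquad\beta_n\to\beta_\infty\beta,\qquad a_n\to a_*:=\alpha_\infty\beta_\infty a ,
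\]
where $\alpha_\infty(z)$ and $\beta_\infty(z)$ do not depend on $x$ and tend to $1$ as $y\to\infty$. Letting $x\to\pm\infty$ gives $|\alpha_\infty|,|\beta_\infty|\ge1$.

Since $\log|a_n|$ converges in $L^1(\R)$, the function $a_*$ is outer, with $|a_*|^{-2}=1-|r|^2$. As $1\le|\alpha_\infty|\le|a_*|$, the function $\alpha_\infty$ is outer too. On $\R$ we have $1/a_n\to1/a_*$ weak-$*$, and the moduli converge in measure, so the convergence holds in $L^2_{\rm loc}$. Passing to a subsequence, we may assume that $a_n\to a_*$ and $r_n\to r$ a.e.

Take $x=0$ and write \eqref{eq.r} as
\[
\frac1{a_n}\cdot\frac{\psi_n^-}{a_n}=\frac{\bar a_n}{a_n}\cdot\frac{\psi_n^\#}{\bar a_n}+r_n\cdot\frac{\psi_n^+}{a_n}.
\]
In each product the first factor converges boundedly a.e., and the second converges weakly in $L^2_{\rm loc}$ by Lemma~\ref{lem.M}. Passing to the limit and multiplying by $\alpha_\infty a_*$, we get
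\[
\psi^-/a=|\alpha_\infty|^2\psi^\#+r\alpha_\infty^2\psi^+ .
\]
Comparison with \eqref{eq.r} shows that $|\alpha_\infty|=1$ a.e. Hence $\alpha_\infty\equiv1$ and $r_u=r$. By \eqref{eq.sum}, $\|u_n\|_2\to\|u\|_2$, so $u_n\to u$ strongly.

Truncation and mollification show that $\{\wh F:F\in X_1\}$ is dense in $\cR$. Surjectivity now follows from Theorem~A.
\end{proof}

We next show that $F$ carries all the singularities of $u$, with no restriction on $r$.

\begin{proposition}\label{prop.remainder}
For $u\in L^2$ and $F=\cT u$ we have, for a.e.\ $x$,
\begin{equation}\label{eq.remainder}
u(x)-F(x)=\frac1{2\pi}\int e^{isx}r(s)\,\theta(x,s)\,ds,\qquad \theta:=\frac a{\bar\alpha\beta}-1 .
\end{equation}
The map $u\mapsto u-F$ is continuous from $L^2$ to $C_0(\R)$, and $\|u-F\|_\infty\le3\|u\|_2\|F\|_2\le3\|u\|_2^2$.
\end{proposition}

\begin{proof}
Fix $x$. By Lemma~\ref{lem.outer} and \eqref{eq.sum}, $\int|f|^2ds\le2\pi\|u\|_2^2$. The harmonic function $\re(1-\alpha^{-2})$ is bounded and nonnegative, so \eqref{eq.alphainf} gives $\int\re(1-\alpha^{-2})\,ds\le2\pi\|u\|_2^2$. Since $|\bar\alpha/\alpha-\alpha^{-2}|=|f|^2$ on $\R$,
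\[
\int|\alpha/\bar\alpha-1|^2\,ds=2\int\re(1-\bar\alpha/\alpha)\,ds\le8\pi\|u\|_2^2 .
\]
Now $\theta=(\alpha/\bar\alpha)(1-fg)-1$, so $\|\theta(x,\cdot)\|_2\le3\sqrt{2\pi}\,\|u\|_2$. Hence the right-hand side $\Theta_u(x)$ of \eqref{eq.remainder} is bounded by $3\|u\|_2\|F\|_2$. Also $\|F\|_2\le\|u\|_2$ by \eqref{eq.sum}.

We claim that $u\mapsto\Theta_u$ is continuous from $L^2$ to the supremum norm. Let $u_n\to u$. It suffices to prove $\Theta_{u_n}(x_n)-\Theta_u(x_n)\to0$ whenever $x_n$ converges in $[-\infty,\infty]$. Observe that $\alpha(x,\cdot)$ and $\beta(x,\cdot)$ are the functions $a$ of the potentials $u\mathbf 1_{(x,\infty)}$ and $u\mathbf 1_{(-\infty,x)}$. The truncations of $u_n$ and of $u$ at $x_n$ have the same limits in $L^2$. By Proposition~\ref{prop.L2}(b), $|\theta_n(x_n,\cdot)-\theta(x_n,\cdot)|$ tends to zero locally in measure. Being bounded in $L^2$, it tends to zero weakly. Since $r_n\to r$ in $L^2$, the claim follows.

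Let $u\in C_0^\infty(\R)$. Then $r$ is a Schwartz function, and the classical expansions \cite{FT} give $f=\bar u/(iz)+O(|z|^{-2})$ and $g=-u/(iz)+O(|z|^{-2})$ in the closed upper half-plane. Closing the contour, we find $\int(g-\bar f)\,ds=2\pi u(x)$. By \eqref{eq.rformula}, this is \eqref{eq.remainder}, and $\Theta_u=u-F\in C_0(\R)$. The general case follows by density.
\end{proof}

\subsection{The direct scattering map}

To obtain analyticity, we replace the entry $\bar u$ of $\rQ$ by an independent function $u^*$. Let $U\subset\R$ be open, and suppose that
\begin{equation}\label{eq.split}
\begin{gathered}
u=u_0+u_1,\qquad u^*=u_0^*+u_1^*,\qquad u_0,u_0^*\in L^1,\qquad u_1,u_1^*\in L^2,\\
\wh{u_1}=0\text{ on }U,\qquad \wh{u_1^*}=0\text{ on }-U .
\end{gathered}
\end{equation}
For $z\in\Omega_U$, define $w(\cdot,z)$ and $w^*(\cdot,z)$ by
\[
\wh w(\lambda,z)=\frac{\wh{u_1}(\lambda)}{i(\lambda-z)},\qquad \wh{w^*}(\lambda,z)=\frac{\wh{u_1^*}(\lambda)}{i(\lambda+z)} .
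\]
These are analytic functions of $z\in\Omega_U$ with values in $H^1(\R)\subset L^2\cap C_0(\R)$. They satisfy $w'-izw=u_1$ and $(w^*)'+izw^*=u_1^*$. Put
\[
\mathrm L:=\begin{pmatrix}1&0\\w^*&1\end{pmatrix},\qquad \mathrm T:=\begin{pmatrix}1&w\\0&1\end{pmatrix}\mathrm L .
\]
A direct computation shows that the substitution $\psi=\mathrm T\xi$ turns the system into $\xi'=(iz\sigma+\rB)\xi$, where
\begin{equation}\label{eq.B}
\rB(x,z)=\mathrm L^{-1}\begin{pmatrix}-u^*w&u_0-u^*w^2\\u_0^*&u^*w\end{pmatrix}\mathrm L .
\end{equation}
The function $z\mapsto\rB(\cdot,z)$ is analytic from $\Omega_U$ to $L^1$, and $\mathrm T\to\rI$ as $|x|\to\infty$.

For $s\in U$, the original system therefore has the matrix solutions $\Psi_\pm=\mathrm T\,\Xi_\pm$, which equal $e^{isx\sigma}+o(1)$ as $x\to\pm\infty$. These asymptotics determine $\Psi_\pm$, so $\rA(s):=\Psi_-^{-1}\Psi_+$ does not depend on the decomposition \eqref{eq.split}. If $(J,D)$ is a window with $D\subset\Omega_U$, then \eqref{eq.cauchy} gives
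\begin{equation}\label{eq.Acauchy}
\rA(s)=\rA[\rB(\cdot,s)](s)=\int_\gamma K(s,z)\,\rA[\rB(\cdot,z)](s)\,dz,\qquad s\in J .
\end{equation}

Now let $u^*=\bar u$. Then $\psi^\pm=\mathrm T\xi^\pm$ in $\C^+$, and these functions are continuous up to $U$. So on $U$ the columns of $\Psi_+$ are $\psi^+$ and $\psi^\#$, and the second column of $\Psi_-$ is $\psi^-$. Since $\det\rA=1$, we conclude that
\begin{equation}\label{eq.rA}
a=\rA_{11},\qquad r=-\rA_{12}/\rA_{11}\qquad\text{on }U .
\end{equation}

\begin{proposition}\label{prop.direct.local}
If $u\in L^1+L^2$, then $\Sigma_1(r_u)\subset\Sigma(\wh u)$.
\end{proposition}

\begin{proof}
Write $u=v_1+v_2$ with $v_j\in L^j$, and suppose that $\wh u=\phi\in W$ on a neighbourhood of $s_0\in\dot\R$. Choose a smooth $\zeta\in1\dotplus W$ that is supported in this neighbourhood and equals $1$ on a smaller one; let $U$ be the set of finite points of the latter. Then \eqref{eq.split} holds with
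\[
\wh{u_0}=(1-\zeta)\wh{v_1}+\zeta\phi,\qquad\wh{u_1}=(1-\zeta)\wh{v_2},\qquad u_j^*=\overline{u_j}.
\]
By \eqref{eq.Acauchy} and Lemma~\ref{lem.volterra}, near $s_0$ the function $\rA_{12}$ agrees with an element of $W$, and $a$ agrees with an element of $1\dotplus W$. Since $|a|\ge1$, the latter is also true of $1/a$ by Lemma~\ref{lem.W}(b). It remains to use \eqref{eq.rA} and $1-|r|^2=|a|^{-2}$.
\end{proof}

\begin{proposition}\label{prop.direct}
The map $\cT$ is continuous from $Y$ to $Y_1$ and real-analytic from $Z$ to $Z_1$. Its derivative at $0\in Z$ is the identity.
\end{proposition}

\begin{proof}
For $u,u^*\in Y$ and $k\in\mathbb Z$, use \eqref{eq.split} with $U=U_k$, $\wh{u_0}=\chi_k\wh u$ and $\wh{u_0^*}=\chi_{-k}\wh{u^*}$. Use the window with $J=J_k$ and $\varepsilon=1$. By \eqref{eq.B}, \eqref{eq.Acauchy}, and Lemmas~\ref{lem.volterra} and~\ref{lem.W}(c), the map $(u,u^*)\mapsto\rA|_{J_k}\in W(J_k)$ is continuous on $Y\times Y$ and holomorphic on $Z\times Z$. Together with \eqref{eq.rA} and Proposition~\ref{prop.L2}(a),(b), this proves the assertion about $Y$.

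Let $(u,u^*)$ range over a bounded subset of $Z\times Z$, and put
\[
\rQ_k:=\begin{pmatrix}0&u_0\\u_0^*&0\end{pmatrix},\qquad
d_k^2:=\int\frac{|\wh u(\lambda)|^2+|\wh{u^*}(-\lambda)|^2}{1+(\lambda-k)^2}\,d\lambda .
\]
Then $\sum_kd_k^2\le C$. Uniformly in $k$ and $z\in\gamma$, we have
\[
\|w\|_2+\|w^*\|_2+\|\rQ_k\|_2\le Cd_k,\qquad\|w\|_\infty+\|w^*\|_\infty+\|\rQ_k\|_1\le C .
\]
Every entry of $\rB-\rQ_k$ is a sum of products of $u^*$ or $u_0$ with at least one factor $w$ or $w^*$. Hence $\|\rB-\rQ_k\|_1\le Cd_k$, and \eqref{eq.Acauchy} yields $\|\rA-\rA[\rQ_k]\|_{W(J_k)}\le Cd_k$. By Lemma~\ref{lem.volterra},
\[
\|\rA-\rI\|_{L^2(J_k)}\le Cd_k,\qquad\|\rA-\rI\|_{W(J_k)}\le C(d_k+\|\rQ_k\|_1),
\]
and the last expression tends to zero as $|k|\to\infty$. So $\rA-\rI$ has entries in $\wh Z$, with norms bounded on bounded sets.

The maps $(u,u^*)\mapsto\chi(\cdot/n)(\rA-\rI)$ are holomorphic into $\wh Z$ and uniformly bounded on bounded sets. By Lemma~\ref{lem.Z} they converge pointwise to $\rA-\rI$, which is therefore holomorphic. For $u^*=\bar u$, the same lemma shows that $a$ is invertible in $1\dotplus\wh Z$. Thus $u\mapsto r\in\wh Z$ is real-analytic, and $\|r\|_\infty<1$.

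Finally, $\rB-\rQ_k$ vanishes to second order at $u=u^*=0$. By \eqref{eq.series}, the linear part of $r$ on $J_k$ is $\wh{u_0}=\wh u$.
\end{proof}

\subsection{Potentials with small Fourier transform}

The next lemma is used only for Theorem~\ref{thm.sharp}(ii). It exploits a logarithmic growth of the phase of $a$, an effect that also underlies the counterexample of Muscalu, Tao and Thiele \cite{MTT}.

For compactly supported $u$, write $\rA_u:=\rA[\rQ_u](0)$. By \eqref{eq.series}, this matrix is unchanged by translations and by the dilations $u\mapsto\lambda u(\lambda\,\cdot)$. Moreover, $\rA_{u+v}=\rA_u\rA_v$ if the support of $u$ lies to the left of that of $v$.

\begin{lemma}\label{lem.small}
For $t>0$ and $1<p\le2$, there are $u_n\in C_0^\infty(\R)$ such that $\|u_n\|_p+\|u_n\|_2+\|\wh{u_n}\|_\infty\to0$ and $\rA_{u_n}\to e^{-t\sigma_1}$.
\end{lemma}

\begin{proof}
Dilation with small $\lambda$ makes the $L^p$ and $L^2$ norms small and preserves $\|\wh u\|_\infty$. So only the last norm needs attention. Fix a real $\eta\in C_0^\infty(\R)$ with $\int\eta=1$.

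We first produce rotations. The function $\rho:=(e^{-ix}\eta)'/\|\eta\|_2$ satisfies $\int\rho=0$ and $\iint_{x_1<x_2}\rho(x_1)\overline{\rho(x_2)}=i$. Hence $\rA_{\varepsilon\rho}=\rI+i\varepsilon^2\sigma_3+O(\varepsilon^3)$. Given $\vartheta>0$, let $\varepsilon^2=\vartheta/m$, and let $v$ be a sum of consecutively placed translates of $\varepsilon2^j\rho(2^jx)$, $1\le j\le m$. Since $|\wh\rho(s)|\le C\min(|s|,|s|^{-1})$, we have $\|\wh v\|_\infty\le C\varepsilon$. On the other hand, $\rA_v=(\rA_{\varepsilon\rho})^m\to e^{i\vartheta\sigma_3}$ as $m\to\infty$. So for each $n$ there are $v_\pm\in C_0^\infty(\R)$ with
\[
\|\wh{v_\pm}\|_\infty\le n^{-2},\qquad|\rA_{v_\pm}\mp i\sigma_3|\le n^{-2}.
\]

Let $\epsilon_j=\pm1$ be the Rudin--Shapiro signs, for which $|\sum_{j=1}^n\epsilon_je^{ijs}|\le C\sqrt n$ for all real $s$ \cite{Katz}. Start with $\frac tn\sum_{j=1}^n\epsilon_j\eta(x-jL)$. Around each bump with $\epsilon_j=-1$, insert a translate of $v_+$ on the left and a translate of $v_-$ on the right; there is room for them if $L$ is large. The resulting function satisfies $\|\wh{u_n}\|_\infty\le Ctn^{-1/2}+2/n$. For real $\tau$ we have $\rA_{\tau\eta}=e^{-\tau\sigma_1}$ and $\sigma_3e^{\tau\sigma_1}\sigma_3=e^{-\tau\sigma_1}$. Therefore $\rA_{u_n}$ is a product of $n$ factors $e^{-t\sigma_1/n}+O(n^{-2})$, and it tends to $e^{-t\sigma_1}$.
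\end{proof}

\section{Inverse Scattering}\label{sec.inverse}

We compare two potentials $u,v\in L^1+L^2$ by means of the matrix
\[
\rE(x,z):=\rM_u(x,z)\rM_v(x,z)^{-1},\qquad\rE(x,\bar z):=\sigma_1\overline{\rE(x,z)}\sigma_1,\qquad z\in\C^+ .
\]
In both half-planes $\det\rE=1$ and
\begin{equation}\label{eq.E}
\rE'=iz[\sigma,\rE]+\rQ_u\rE-\rE\,\rQ_v .
\end{equation}
For real $c$ put $e(c):=\bigl(\log|a_u(c+i)\,a_v(c+i)|\bigr)^{1/2}$. By Lemma~\ref{lem.M}, this function is bounded in terms of $y_0(u)$ and $y_0(v)$.

\begin{lemma}\label{lem.gauge}
Let $U\subset\R$ be open. Assume that $r_u=r_v$ a.e.\ on $U$ and that $\|r_u\|_{L^\infty(J)}<1$ for each compact $J\subset U$. Then $\rE(x,\cdot)$ extends analytically to $\Omega_U$ and satisfies \eqref{eq.E} at all finite points of $\Omega_U$. We have $|\rE_{22}|\ge1$ on $U$, and $\rE(x,\infty)=\rI$ if $\infty\in\Omega_U$.

If $0<d\le1$ and $\dist(z,\R\setminus U)\ge d$, then
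\begin{equation}\label{eq.Ebound}
\|\rE(\cdot,z)\|_\infty\le C,\qquad\|\rE_{12}(\cdot,z)\|_2\le C\,e(\re z),
\end{equation}
where $C$ depends only on $d$, $y_0(u)$ and $y_0(v)$.
\end{lemma}

\begin{proof}
Let $J\subset U$ be a compact interval. The outer functions $a_u$ and $a_v$ have bounded boundary values near $J$, so they are bounded on $J+i(0,1]$. By Lemma~\ref{lem.M}, the entries of $\rM_u(x,\cdot+iy)$ and $\rM_v(x,\cdot+iy)$ converge in $L^2(J)$ as $y\downarrow0$. Since $\det\rM_v=1$, the matrix $\rE(x,\cdot+iy)$ converges in $L^1(J)$.

By \eqref{eq.r}, on the real line we have
\[
\rM\,e^{isx\sigma}=(\psi^+,\psi^\#)\begin{pmatrix}1&r\\0&1\end{pmatrix}.
\]
On $U$ the triangular factors for $u$ and $v$ cancel, and so
\[
\rE(x,s+i0)=(\psi_u^+,\psi_u^\#)(\psi_v^+,\psi_v^\#)^{-1}\in SU(1,1).
\]
Such a matrix satisfies $\sigma_1\overline\rE\sigma_1=\rE$ and $|\rE_{22}|\ge1$. Thus the $L^1(J)$ limits from above and from below agree, and Morera's theorem gives the continuation through $U$. The matrix $\rE(x,z)$ is obtained from $\rE(0,z)$ by multiplication with transfer matrices that are entire in $z$. Hence \eqref{eq.E} persists, and $\rE$ is jointly continuous.

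We turn to the bounds. In $\C^+$,
\[
\rE_{12}=\frac{\beta_u\alpha_v}{a_u}\,g_u-\frac{\alpha_u\beta_v}{a_v}\,g_v,\qquad
\rE_{21}=\frac{\alpha_u\beta_v}{a_v}\,f_u-\frac{\beta_u\alpha_v}{a_u}\,f_v .
\]
The diagonal entries are combinations of the same two fractions with coefficients of modulus at most one. By Lemma~\ref{lem.M}, the fractions are bounded by $C(1+y^{-1})|a_ua_v|$. By \eqref{eq.fL2} and \eqref{eq.H1}, the $L^2(dx)$ norms of $f_u,f_v,g_u,g_v$ are at most $C(1+y^{-1})e(c)$ when $|\re z-c|\le1$. Define
\[
\Lambda(z)=\Lambda(\bar z):=C(1+y^{-1})^2|a_u(z)a_v(z)|\ge1,\qquad z\in\C^+ .
\]
Then for all nonreal $z$ with $|\re z-c|\le1$,
\[
|\rE(x,z)|\le\Lambda(z),\qquad\|\rE_{12}(\cdot,z)\|_2\le e(c)\Lambda(z).
\]
For $|\im z|\ge1$ the function $\Lambda$ is bounded, which proves \eqref{eq.Ebound} there.

Now let $|\im z|<1$ and $c=\re z$. By \eqref{eq.H2}, the integral of $\log\Lambda$ over the rectangle $[c-1,c+1]+i[-2,2]$ is at most $C$. The functions $\log|\rE(x,\cdot)|$ and $z'\mapsto\log\|\rE_{12}(\cdot,z')\|_{L^2(-N,N)}$ are subharmonic in the disc of radius $d$ about $z$. Averaging over this disc and letting $N\to\infty$, we obtain \eqref{eq.Ebound}.

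If $\R\setminus U$ is bounded, \eqref{eq.Ebound} shows that the singularity at infinity is removable. The value there is $\lim_{y\to\infty}\rE(x,iy)=\rI$.
\end{proof}

\begin{corollary}\label{cor.unique}
Let $u,v\in L^1+L^2$ have the same reflection coefficient $r$, and let $\|r\|_{L^\infty(J)}<1$ for each compact $J\subset\R$. Then $u=v$.
\end{corollary}

\begin{proof}
Take $U=\R$. Then $\rE\equiv\rI$ by Liouville's theorem, and \eqref{eq.E} gives $\rQ_u=\rQ_v$.
\end{proof}

The following formula recovers $\wh u$ locally from the comparison potential.

\begin{proposition}\label{prop.rep}
In the setting of Lemma~\ref{lem.gauge}, let $v\in L^1$. Every compact interval $J\subset U$ belongs to a window $(J,D)$ such that $D\subset\Omega_U$ and $|\rE_{22}(x,z)|\ge\frac12$ for all $x$ and all $z$ in a neighbourhood of $D$. Its width $\varepsilon\le1$ depends only on $\dist(J,\R\setminus U)$, $y_0(u)$ and $y_0(v)$. If $\infty\in\Omega_U$, there is also a window at infinity with these properties.

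For any such window, set
\[
h:=\rE_{12}/\rE_{22},\qquad P:=\bar u\,h^2+v\,\rE_{22}^{-2}.
\]
Then $z\mapsto P(\cdot,z)$ is analytic near $D$ with values in $L^1$, and
\begin{equation}\label{eq.rep}
\wh u(s)=\int_\gamma K(s,z)\,\wh P(s,z)\,dz\qquad\text{for a.e.\ }s\in J .
\end{equation}
In particular, $\wh u\in W(J)$.
\end{proposition}

\begin{proof}
By \eqref{eq.Ebound} and Cauchy's estimate, $\partial_z\rE$ is bounded near $J$ uniformly in $x$. Since $|\rE_{22}|\ge1$ on $J$, this gives the finite window. Near infinity, Schwarz's lemma gives $|\rE-\rI|\le C/|z|$, which provides the other window and shows that $h(x,\infty)=0$.

By \eqref{eq.Ebound} and Cauchy's formula, $h$ is analytic near $D$ with values in $L^2\cap L^\infty$, and $\rE_{22}^{-2}$ is analytic with values in $L^\infty$. As $u\in L^1+L^2$ and $v\in L^1$, the assertion about $P$ follows.

Two entries of \eqref{eq.E} read
\[
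\rE_{12}'=iz\rE_{12}+u\rE_{22}-v\rE_{11},\qquad\rE_{22}'=\bar u\rE_{12}-v\rE_{21}.
\]
Using $\det\rE=1$, we obtain $h'=izh+u-P$. Hence
\[
\wh u(s)=\wh P(s,z)+i(s-z)\,\wh h(s,z).
\]
Multiply by $K(s,z)$ and integrate over $\gamma$. The last term drops out by \eqref{eq.cauchy}, applied to the $L^2$-valued analytic function $z\mapsto\wh h(\cdot,z)$. This proves \eqref{eq.rep}. The integral there converges in $W(J)$ by \S\ref{ss.window}.
\end{proof}

For the analyticity of $\cT^{-1}$ we need a version of \eqref{eq.rep} for differences. Because $\bar uh^2$ is cubic, it will be enough to control differences uniformly in $x$.

\begin{lemma}\label{lem.stab}
Let $u,\wt u\in X$. Suppose that $r$ and $\wt r$ have norm at most $\kappa<1$ in $L^\infty$ and at most $N$ in $L^2$, and put $\delta:=\|r-\wt r\|_2+\|r-\wt r\|_\infty$. Then, with $C=C(\kappa,N)$ and for all $x$,
\[
\|\rM(x,\cdot)-\rI\|_{H^2_+}\le C,\qquad\|\rM(x,\cdot)-\wt\rM(x,\cdot)\|_{H^2_+}\le C\delta,\qquad
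\|(u-F)-(\wt u-\wt F)\|_\infty\le C\delta .
\]
\end{lemma}

\begin{proof}
We use two facts about $u\in X$. First, $\rM(x,\cdot)-\rI\in H^2_+$ \cite[Remark~3.2, Proposition~3.7]{FHMP}. Second, the reconstruction formula of \cite[\S4]{FHMP} reads $u(x)=F(x)+\int_0^\infty\Gamma(x,t)F(x+t)\,dt$, where $\alpha(x,s)=1+\int_0^\infty e^{ist}\Gamma(x,t)\,dt$. Equivalently,
\begin{equation}\label{eq.GLM}
u(x)-F(x)=\frac1{2\pi}\int e^{isx}r(s)\,(\alpha(x,s)-1)\,ds .
\end{equation}
Let $n_1,n_2$ be the columns of $\rM-\rI$. By \eqref{eq.r},
\[
n_2-\sigma_1\overline{n_1}=re^{isx}\bigl((1,0)^T+n_1\bigr).
\]
The two terms on the left are orthogonal in $L^2(ds)$, and the same is true for differences. Hence, for $j=1,2$,
\[
\|n_j\|_2\le N+\kappa\|n_1\|_2,\qquad\|n_j-\wt n_j\|_2\le\delta(1+\|\wt n_1\|_2)+\kappa\|n_1-\wt n_1\|_2 .
\]
This gives the first two bounds, and \eqref{eq.GLM} then gives the third.
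\end{proof}

\begin{proposition}\label{prop.lip}
Every $F_*\in Z_1$ is the centre of an open ball $\mathcal B\subset Z_1$ such that
\[
\|\cT^{-1}F-\cT^{-1}\wt F\|_Z\le C\|F-\wt F\|_Z\qquad\text{for all }F,\wt F\in\mathcal B\cap X .
\]
\end{proposition}

\begin{proof}
Choose $\mathcal B$ so that $\|\wh F\|_\infty\le\kappa<1$ on it. Put $\delta:=\|F-\wt F\|_Z$ and $u:=\cT^{-1}F$. Define $F_k\in X_1$ by $\wh{F_k}=\chi_k\wh F$, and let $v_k:=\cT^{-1}F_k\in X$. Tildes denote the same objects for $\wt F$. Constants below do not depend on $k$, $F$ or $\wt F$.

\emph{Step 1: the comparison potentials.} We claim that, if $\mathcal B$ is small enough,
\begin{equation}\label{eq.vk}
\|v_k\|_1\le C,\qquad\|v_k-\wt v_k\|_1\le C\delta,\qquad\sum_k\|v_k\|_2^2\le C,\qquad\sum_k\|v_k-\wt v_k\|_2^2\le C\delta^2 .
\end{equation}
The third bound follows from \eqref{eq.sum}. By Theorem~A, $\cT^{-1}$ is Lipschitz near each point of $X_1$, and in particular on some ball $\{\|G\|_X\le2\eta\}$. We have $\|F_k-\wt F_k\|_X\le C\delta$, and $\|(F_*)_k\|_X\to0$ as $|k|\to\infty$. We can therefore choose $k_0$ and $\mathcal B$ so that $\|F_k\|_X\le\eta$ for $|k|>k_0$, while each of the remaining $F_k$ stays in a neighbourhood of $(F_*)_k$ on which $\cT^{-1}$ is Lipschitz. Then $\|v_k\|_X\le C$ and $\|v_k-\wt v_k\|_X\le C\delta$ for all $k$.

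It remains to prove the last bound in \eqref{eq.vk}. By \eqref{eq.sym}, $\cT$ commutes with the dilations $G\mapsto\lambda G(\lambda\,\cdot)$. These preserve the $L^1$ norm and multiply the $L^2$ norm by $\lambda^{1/2}$. Let $|k|>k_0$, with $F_k$ and $\wt F_k$ not both zero, and take $\lambda^{1/2}=\eta/(\|F_k\|_2+\|\wt F_k\|_2)$. The dilated functions have $X$ norm at most $2\eta$, and the Lipschitz bound for them gives
\[
\|v_k-\wt v_k\|_2\le C\|F_k-\wt F_k\|_2+C\delta\,(\|F_k\|_2+\|\wt F_k\|_2).
\]
Squaring and summing proves the claim.

\emph{Step 2: the matrices $\rE$.} Fix $k$, and let $\rE$ and $\wt\rE$ correspond to the pairs $(u,v_k)$ and $(\wt u,\wt v_k)$, with $U=U_k$. All four potentials are bounded in $L^2$ by \eqref{eq.sum}. So Proposition~\ref{prop.rep} provides a common window $(J_k,D)$ whose width is independent of $k$, $F$ and $\wt F$.

By Lemma~\ref{lem.stab}, the integral of $|\rE-\wt\rE|(x,\cdot)$ over any nonreal horizontal segment of length $2$ is at most $C\delta$. For $z\in D$, the function $\rE-\wt\rE$ is analytic in the unit disc about $z$. The mean value property therefore gives $\|(\rE-\wt\rE)(\cdot,z)\|_\infty\le C\delta$.

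Put $d_k^2:=\log|a_u(k+i)\,a_{\wt u}(k+i)|$. Poisson's formula and \eqref{eq.sum} give $\sum_kd_k^2\le C$. Since $|r_{v_k}|\le|r_u|$, we have $|a_{v_k}|\le|a_u|$ in $\C^+$, and likewise with tildes. By \eqref{eq.Ebound} and Harnack's inequality, we conclude that for $z\in\gamma$,
\[
\|h\|_2+\|\wt h\|_2\le Cd_k,\qquad\|h\|_\infty+\|\wt h\|_\infty\le C,\qquad
\|h-\wt h\|_\infty+\|\rE_{22}^{-2}-\wt\rE_{22}^{-2}\|_\infty\le C\delta .
\]

\emph{Step 3: conclusion.} Lemma~\ref{lem.stab} gives $|u-\wt u|\le|F-\wt F|+C\delta$. Therefore
\begin{align*}
\|\bar uh^2-\overline{\wt u}\,\wt h^2\|_1
&\le\|F-\wt F\|_2\|h\|_\infty\|h\|_2+C\delta\|h\|_2^2+\|\wt u\|_2\|h-\wt h\|_\infty\|h+\wt h\|_2\le C\delta d_k,\\
\|v_k\rE_{22}^{-2}-\wt v_k\wt\rE_{22}^{-2}\|_j&\le C\|v_k-\wt v_k\|_j+C\delta\|v_k\|_j,\qquad j=1,2 .
\end{align*}
Insert these bounds into \eqref{eq.rep} and use $W(J_k)\subset L^2(J_k)$. This yields
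\[
\|\wh u-\wh{\wt u}\|_{W(J_k)}\le C\delta,\qquad
\|\wh u-\wh{\wt u}\|_{L^2(J_k)}\le C\bigl(\delta d_k+\|v_k-\wt v_k\|_2+\delta\|v_k\|_2\bigr).
\]
By \eqref{eq.vk}, the last expression has norm at most $C\delta$ in $\ell^2(\mathbb Z)$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[\bf Proof of Theorem~\ref{thm.local}]
One inclusion is Proposition~\ref{prop.direct.local}. For the other, let $r_u=\phi\in W_1$ near $s_0$. By Proposition~\ref{prop.rep}, it suffices to find $v\in L^1$ with $r_v=\phi$ near $s_0$.

If $s_0$ is finite, take $k$ with $s_0\in U_k$. Theorem~A provides $v\in X$ with $r_v=\chi_k\phi$.

Let $s_0=\infty$. By Lemma~\ref{lem.volterra} and \eqref{eq.rA}, the map $v\mapsto r_v$ is real-analytic from a neighbourhood of $0$ in $L^1$ to $W$, and its derivative at $0$ is the Fourier transform. By the inverse function theorem, its range contains a ball about $0$. By Lemma~\ref{lem.W}(a), this ball contains $(1-\chi(\cdot/n))\phi$ for large $n$.
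\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.bij}]
(i) By Proposition~\ref{prop.direct}, $\cT:Y\to Y_1$ is continuous. Given $F\in Y_1$, Proposition~\ref{prop.L2}(c) provides $u\in L^2$ with $\cT u=F$. Theorem~\ref{thm.local} shows that $u\in Y$. By Corollary~\ref{cor.unique}, $F$ has no other preimage in $L^1+L^2$.

Let $F_n\to F$ in $Y_1$. By Proposition~\ref{prop.L2}(c) and uniqueness, $u_n\to u$ in $L^2$. Fix $k$, and let $v_n,v\in X$ have the reflection coefficients $\chi_k\wh{F_n}$ and $\chi_k\wh F$. Then $v_n\to v$ in $X$ by Theorem~A. One window $(J_k,D)$ serves for all the pairs $(u_n,v_n)$ and $(u,v)$. On its boundary $\gamma$, the functions $h_n$ and $h$ are uniformly bounded in $L^2\cap L^\infty$. For nonreal $z$ we have $\rE_n(x,z)\to\rE(x,z)$ for every $x$, by Proposition~\ref{prop.L2}(b). Hence, for nonreal $z\in\gamma$,
\[
\|P_n-P\|_1\le C\bigl(\|u_n-u\|_2+\|u(h_n-h)\|_2+\|v_n-v\|_1+\|v(\rE_n-\rE)\|_1\bigr)\to0
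\]
by dominated convergence. The left-hand side is bounded uniformly on $\gamma$, so \eqref{eq.rep} gives $\wh{u_n}\to\wh u$ in $W(J_k)$.

(ii) By Proposition~\ref{prop.direct} and part (i), $\cT:Z\to Z_1$ is real-analytic and injective. Let $F$ belong to a ball $\mathcal B$ from Proposition~\ref{prop.lip}. By Lemma~\ref{lem.Z}, there are $F_n\in\mathcal B\cap X$ tending to $F$ in $Z$. Then $\cT^{-1}F_n$ converges in $Z$, and its limit is a preimage of $F$. So $\cT$ is onto $Z_1$, and its inverse is locally Lipschitz.

Consequently, the derivative $\cT'(u)$ is bounded below at every $u\in Z$. Consider the set of $u$ at which $\cT'(u)$ is invertible. This set is open and contains $0$. It is also closed, since an operator that is bounded below and is a norm limit of invertible operators is invertible. Hence it is all of $Z$. The analytic inverse function theorem now shows that $\cT^{-1}$ is real-analytic.

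(iii) This follows from (i), (ii) and Proposition~\ref{prop.remainder}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.sharp}]
(i) The description of the range follows from Theorem~\ref{thm.local} and Proposition~\ref{prop.L2}. If $\Delta\subset\{\infty\}$, injectivity is part of Theorem~\ref{thm.bij}. If $\Delta$ contains a finite point $c$, multiply the potentials of Example~\ref{ex.delta} by $e^{icx}$. By \eqref{eq.sym} they share one reflection coefficient $r$, and each of them has $\Sigma(\wh u)=\Sigma_1(r)=\{c\}$.

(ii) The norm of $V_p$ is $\|u\|_p+\|u\|_2+\|\wh u\|_\infty$. For an open interval $J$ and $\kappa<1$, the set $\{u\in V_p:\|r_u\|_{L^\infty(J)}\le\kappa\}$ is closed by Proposition~\ref{prop.L2}(b). By Baire's theorem, it suffices to show that it has empty interior. In view of \eqref{eq.sym}, we may assume that $0\in J$.

Compactly supported functions are dense in $V_p$, since $\chi(x/n)u(x)\to u$. So suppose that the set contains a ball about a compactly supported $v$. Translate the functions $u_n$ of Lemma~\ref{lem.small} to the right of the support of $v$. The reflection coefficient of $v+u_n$ is continuous, so $|r_{v+u_n}(0)|\le\kappa$ for large $n$. The entries of $\rA_{v+u_n}$ are then bounded by $(1-\kappa^2)^{-1/2}$. But $\rA_{v+u_n}\to\rA_ve^{-t\sigma_1}$, which is impossible for large $t$.
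\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor.miura}]
By \eqref{eq.sym}, $\cT\bar u=\overline{\cT u}$. Since $\cT$ is injective on $Y$, a function $u\in Y$ is real exactly when $\cT u$ is. The first assertion now follows from Theorem~\ref{thm.bij}.

For real $u\in L^2$ and $z\ne0$, the map $\psi\mapsto\varphi=\psi_1+\psi_2$ is an isomorphism from the solutions of \eqref{eq.ZS} onto the solutions of $-\varphi''+q\varphi=(z^2/4)\varphi$. Its inverse is determined by $\varphi'-u\varphi=\frac{iz}2(\psi_1-\psi_2)$. For $z\in\C^+$, the images $\varphi^\pm$ of $\psi^\pm$ are the unique solutions asymptotic to $e^{\pm izx/2}$ at $\pm\infty$, so they depend only on $q$. On the real line, \eqref{eq.r} becomes $\varphi^-/a=\overline{\varphi^+}+r\varphi^+$. Thus $r$ is the Schr\"odinger reflection coefficient and depends only on $q$.

If $u\in Y_\R$, then every Riccati representative of $q$ lies in $L^2(\R)$, by \cite{KPST} (see \cite[Lemma~2.3]{FHMP}). By Corollary~\ref{cor.unique}, it equals $u$.
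\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor.flow}]
For Schwartz data, $r_{u(t)}$ equals $e^{-its^2}r_{u(0)}$ for NLS and $e^{its^3}r_{u(0)}$ for mKdV \cite{FT}. For each $t$, both solution maps extend continuously from the Schwartz class to $L^2(\R)$ \cite{Tsutsumi,HKV}, and these extensions define the solutions in the statement. By Proposition~\ref{prop.L2}(b), the two formulas hold for all $L^2$ data. Multiplication by a smooth unimodular function does not change $\Sigma_1(r)\cap\R$, so Theorem~\ref{thm.local} gives the first two assertions. The last one follows from Theorem~\ref{thm.bij}(ii) and Lemma~\ref{lem.Z}.
\end{proof}

\appendix
\section{Local Wiener algebras}

We use the standard inclusion $H^1(\R)\subset W$, and the invariance of $\|\cdot\|_W$ under translations, dilations and multiplication by $e^{ics}$, $c\in\R$.

\begin{lemma}\label{lem.W}
\begin{itemize}
\item[\rm(a)] If $\phi\in W$, then $\chi(\cdot/n)\phi\to\phi$ in $W$.
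\item[\rm(b)] If $J$ is a compact interval, every zero-free element of $W(J)$ is invertible. If $\phi\in1\dotplus W$ and $\phi(\infty)\ne0$, then $1/\phi$ agrees near $\infty$ with an element of $1\dotplus W$.
\item[\rm(c)] $\|\chi_k\phi\|_W\le C\sum_{|j-k|\le4}\|\phi\|_{W(J_j)}$, with $C$ independent of $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the convergence of an approximate identity in $L^1$. The first assertion of (b) is Wiener's lemma \cite{Katz}, and the second follows from (a) and a Neumann series. For (c), use a partition of unity $\sum_j\zeta(s-j)=1$ with $\zeta\in C_0^\infty(-1,1)$, and note that $\|\zeta(\cdot-j)\phi\|_W\le\|\zeta\|_W\|\phi\|_{W(J_j)}$.
\end{proof}

\begin{lemma}\label{lem.Z}
Multiplication by $\chi(\cdot/n)$ is uniformly bounded on $\wh Z$ and converges strongly to the identity. The space $X$ is dense in $Z$. If $\phi\in\wh Z$ and $1+\phi$ has no zeros, then $1+\phi$ is invertible in the Banach algebra $1\dotplus\wh Z$. For real $t$, multiplication by $e^{its^2}$ is bounded on $\wh Z$.
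\end{lemma}

\begin{proof}
The functions $\chi(\cdot/n)$ have the same norm in $W$ and equal $1$ on $[-3n,3n]$. Since $\|\phi\|_{W(J_k)}\to0$ for $\phi\in\wh Z$, this proves the first assertion. Lemma~\ref{lem.W}(a) gives $X\subset Z$, and $\chi(\cdot/n)\phi\in W\cap L^2$ for $\phi\in\wh Z$, so $X$ is dense.

The function $(1+\phi)^{-1}-1$ belongs to $L^2$, and to each $W(J_k)$ by Wiener's lemma. For large $|k|$, a Neumann series bounds its norm in $W(J_k)$ by $2\|\phi\|_{W(J_k)}$. So it belongs to $\wh Z$.

Finally, the identity $e^{its^2}=e^{it(s-k)^2}e^{2itks}e^{-itk^2}$ shows that $\|e^{its^2}\|_{W(J_k)}$ does not depend on $k$.
\end{proof}

\end{document}
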